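# Universality of Hilbert functions of points in ℙ¹ × ℙ¹

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hilbert functions of finite subsets of $\mathbb P^n$ have a simple numerical classification. The corresponding problem for $\mathbb P^1\times\mathbb P^1$ has been open since 1992. We show that it is exactly as hard as solving arbitrary polynomial equations. From any system of equations over $\mathbb Z$ we compute, in polynomial time, a numerical function that is the Hilbert function of a set of points over an infinite field $K$ if and only if the system has a solution in $K$. The same holds for arbitrary finite subschemes. Thus the classification depends on the characteristic, is NP-hard, and over $\mathbb Q$ is equivalent to Hilbert's tenth problem. We also prove that the Hilbert function strata satisfy Murphy's law, and that non-reduced schemes have strictly more Hilbert functions than reduced ones.

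## 1. Introduction

Let $K$ be an infinite field. Let $Q=\mathbb P^1\times\mathbb P^1$, with bigraded coordinate ring $S=K[x_0,x_1,y_0,y_1]$. A finite subscheme $X\subset Q$ has Hilbert function
$$H_X(a,b)=\dim_K S_{(a,b)}/I(X)_{(a,b)}.$$
If $X$ has length $N$, this function is determined by its values for $0\le a,b<N$. We call this $N\times N$ array the *Hilbert table* of $X$. The central problem of the subject is to determine which tables occur.

### Previous results

In $\mathbb P^n$ the answer is due to Macaulay and to Geramita, Maroscia and Roberts [GeMR]. It is an explicit list of inequalities. It does not depend on $K$, and it is the same for reduced and for arbitrary finite schemes. In $\mathbb P^2$, moreover, the schemes with a given Hilbert function form a smooth irreducible family (Gotzmann [Go]).

The problem for $Q$ goes back to Giuffrida, Maggioni and Ragusa [GMR], and it is recorded as open in [VT2] and [GV]. The main known results are the following.

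- [GMR] gives necessary conditions and settles the arithmetically Cohen–Macaulay (ACM) case.
- Van Tuyl [VT1, VT2] describes the eventual values of $H_X$ and treats ACM sets of points in any multiprojective space. Maican [Ma] extends the stabilization theorem and the ACM theorem to non-reduced schemes, and gives further necessary conditions.
- Bonacini and Marino [BM] give sufficient conditions outside the ACM case.
- Favacchio [Fa] classifies the Hilbert functions of all bigraded quotients of $S$, with no saturation condition.

### New results

**Theorem A.** *There is a polynomial-time algorithm which, given a finite system $\Sigma$ of polynomial equations with integer coefficients, writes down an $N\times N$ table $H$ such that for every infinite field $K$ the following are equivalent.*

1. *$\Sigma$ has a solution in $K$.*
2. *$H$ is the Hilbert table of a set of $N$ distinct $K$-points of $\mathbb P^1\times\mathbb P^1$.*
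3. *$H$ is the Hilbert table of a subscheme of length $N$ of $\mathbb P^1_K\times\mathbb P^1_K$.*

**Corollary.** *The following hold both for sets of $K$-points and for finite schemes.*

1. *For each finite set $\mathcal P$ of primes, some table occurs exactly when $\operatorname{char}K\in\mathcal P$, and another occurs exactly when $\operatorname{char}K\notin\mathcal P$. For each $f\in\mathbb Z[t]$, some table occurs exactly when $f$ has a root in $K$.*
2. *Recognizing Hilbert tables over $K$ is polynomial-time equivalent to deciding whether integer polynomial systems are solvable in $K$. It is NP-hard for every infinite $K$, and $\exists\mathbb R$-complete for $K=\mathbb R$.*
3. *Recognizing Hilbert tables over $\mathbb Q$ is equivalent to Hilbert's tenth problem over $\mathbb Q$.*

So there is no field-independent classification, and no efficiently checkable one unless P = NP. A negative solution of Hilbert's tenth problem over $\mathbb Q$ has recently been announced ([OA]; see also [Su]). Granting that result, no algorithm recognizes the Hilbert functions of finite sets of rational points of $\mathbb P^1\times\mathbb P^1$. Nothing else in this paper depends on it.

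For a function $H$, let $\operatorname{Hilb}^H\subset\operatorname{Hilb}^N(Q_{\mathbb Z})$ be the stratum of subschemes with Hilbert function $H$, with its natural scheme structure (see §6). A *singularity type* is a class of pointed schemes under the equivalence generated by smooth morphisms [Va].

**Theorem B.** *Every singularity type of finite type over $\mathbb Z$ occurs on some $\operatorname{Hilb}^H$, at a point corresponding to a reduced set of points.*

Murphy's law was known for strata of homogeneous Artinian ideals (Erman [Er]; see also [Je] for five variables). Theorem B concerns distinct points on a smooth surface, and contrasts with Gotzmann's theorem for $\mathbb P^2$.

**Theorem C.** *There is a function which, over every infinite field, is the Hilbert function of a finite subscheme of $\mathbb P^1\times\mathbb P^1$ but not of any reduced one.*

All three theorems extend to every $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$ with $q\ge2$ (see §7).

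### The idea

A curve carrying too many points of $X$ is a fixed component of the linear system $I(X)_d$. The Hilbert function then counts the points off the fixed part. With one grading, the fixed parts form a chain. With two gradings, a curve can enter the fixed part and leave it again as one degree rises and the other falls.

We make curves $A_1,\dots,A_m$ of degree $(1,1)$ take turns in the fixed part. During the turn of $A_i$, the Hilbert function records which of $n$ marked points lie on $A_i$. This writes an arbitrary incidence matrix into a Hilbert function. We then use von Staudt's encoding of equations by incidences, as in the work of Mnëv [Mn] and Sturmfels [St]. We make no attempt to keep the number of points small.

## 2. Two lemmas

Curves of degree $(1,0)$ and $(0,1)$ are *vertical* and *horizontal lines*. A form of degree $(1,1)$ either is a product of equations of two lines, or defines the graph of an automorphism of $\mathbb P^1$. We call such a graph a *conic*. Two distinct conics share at most two points. Three points with distinct $x$-coordinates and distinct $y$-coordinates lie on a unique conic.

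Degrees are ordered componentwise, and forms are considered up to scalars. Put $s(d)=\dim S_d$. Thus $s(a,b)=(a+1)(b+1)$ for $a,b\ge0$, and $s(a,b)=0$ otherwise.

Write $|X|$ for the length of $X$. For a nonzero form $F$ of degree $e$, the residual scheme $X:F$ has ideal $I(X):F$, and $|X|=|X\cap F|+|X:F|$. Since $F\cdot I(X:F)\subset I(X)$,
$$H_X(d)\le s(d)-s(d-e)+H_{X:F}(d-e)\le s(d)-s(d-e)+|X:F|. \tag{1}$$

Choose affine coordinates $x,y$ that are finite on $X$. Then $H_X(a,b)$ is the dimension of the span of the monomials $x^iy^j$, $i\le a$, $j\le b$, in the ring $\mathcal O(X)$. This gives three facts.

- **(F1)** $H_X(a,b)$ does not change when $a$ or $b$ increases beyond $|X|-1$, by the Cayley–Hamilton theorem.
- **(F2)** If $d\ge(1,1)$ and $H_X(d)=H_X(d-(1,1))$, then $H_X(d)=|X|$. Indeed, the span contains $1$ and is stable under $x$ and $y$.
- **(F3)** If both projections embed $X$ in $\mathbb P^1$ and $s(d)\ge|X|^2$, then $H_X(d)=|X|$. Indeed, one coordinate of $d$ is at least $|X|-1$.

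The first lemma reads a fixed curve from nine values of $H_X$. It is a bigraded analogue of a theorem of Davis [Da]. The *box around $d$* is the set $d+\{-1,0,1\}^2$.

**Lemma 2.1.** *Let $e\ge(0,0)$, $d\ge e+(1,1)$ and $I(X)_d\ne0$. Suppose that*
$$H_X(d')=s(d')-s(d'-e)+r$$
*for all $d'$ in the box around $d$. Then $F=\gcd I(X)_d$ has degree $e$, and $|X:F|=r$. Moreover, $F$ is the only form of degree $e$ with $|X:F|\le r$.*

*Proof.* Write $I=I(X)$, $d=(a,b)$, $e=(e_1,e_2)$ and $\deg F=(e_1',e_2')$. Choose a vertical line $\ell$ that is not a component of $F$, and that misses both $X$ and the finite base locus of $F^{-1}I_d$.

Let $V_{b'}\subset K[y_0,y_1]_{b'}$ be the restriction of $I_{(a,b')}$ to $\ell$. Since $I:\ell=I$, for $b'=b,b+1$ we have
$$\dim V_{b'}=\dim I_{(a,b')}-\dim I_{(a-1,b')}=b'-e_2+1.$$
Hence $V=V_b/(F|_\ell)$ is a base-point-free space of binary forms of degree $c=b-e_2'$, and $\dim(y_0V+y_1V)\le\dim V+1$.

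The kernel of $V\otimes\mathcal O_{\mathbb P^1}\to\mathcal O(c)$ is a sum of $\dim V-1$ line bundles $\mathcal O(-c_\nu)$, with $c_\nu\ge1$ and $\sum c_\nu=c$. The inequality above gives at least $\dim V-1$ independent linear syzygies. So every $c_\nu=1$, and $c=\dim V-1=b-e_2$. Thus $e_2'=e_2$, and by symmetry $e_1'=e_1$.

If $d'\le d$ and $f\in I_{d'}$, then $F$ divides every element of $fS_{d-d'}$, and hence divides $f$. So $I_{d'}=F\cdot I(X:F)_{d'-e}$. Therefore $H_{X:F}$ equals $r$ at both $d-e$ and $d-e-(1,1)$. By (F2), $|X:F|=r$.

Finally, let $F'$ have degree $e$, with $|X:F'|\le r$. The subspace $F'\cdot I(X:F')_{d-e}$ of $I_d$ has dimension at least $s(d-e)-r=\dim I_d$. So $F'$ divides $F$. ∎

For a set $T$ of curves, let $F_T$ be the product of their equations, and let $e_T=\deg F_T$.

**Lemma 2.2.** *Let $Z$ be a finite scheme and $\Omega$ a finite set of lines and conics. Form $X$ by adding to $Z$, for each $C\in\Omega$, a set of $w(C)$ general $K$-points of $C$. Then for all $d\ge(0,0)$,*
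$$H_X(d)=\min_{T\subset\Omega}\Big\{s(d)-s(d-e_T)+H_{Z:F_T}(d-e_T)+\sum_{C\notin T}w(C)\Big\}.$$

*Proof.* We use Rado's theorem in its defect form ([Ra]; [Ox, §11.2]). It states that for nonempty subsets $E_1,\dots,E_q$ of a finite-dimensional vector space, the maximal rank of a family $(v_l)$ with $v_l\in E_l$ is
$$\min_{J\subset\{1,\dots,q\}}\Big(\dim\operatorname{span}\bigcup_{l\in J}E_l+q-|J|\Big).$$

Apply this in $I(Z)_d^*$, taking $w(C)$ copies of the set of evaluations at the $K$-points of $C$. The minimum is attained by a set $J$ that contains all or none of the copies for each $C$. The evaluations at points of the curves in $T$ have annihilator $F_T\cdot I(Z:F_T)_{d-e_T}$. Adding $H_Z(d)$ to the maximal rank gives the formula.

The maximal rank is attained on a dense open set of choices. By (F1), only finitely many degrees need to be considered. ∎

## 3. The numerical function

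Fix $m,n\ge1$ and put
$$\sigma=5(m+n),\quad \tau=(2n+1)\sigma,\quad k=4m\tau,\quad D=mk+m+2n+1,\quad M=2D^2 .$$
Let $\Omega$ be the following set of symbols. Each symbol has a degree and a weight.

| symbols | degree | weight $w$ |
|---|---|---|
| $\Gamma_j$, for $1\le j\le n$ | $(0,1)$ | $M-(2j-1)\sigma$ |
| $A_i$, for $1\le i\le m$ | $(1,1)$ | $2M-k-(4i-3)\tau$ |
| the $k$ elements of a set $U_i$, for $1\le i\le m$ | $(1,0)$ | $M-(4i-1)\tau$ |

All weights are at least $D^2$. For $T\subset\Omega$, let $e_T$ be the sum of the degrees of its elements. Note that $s(e_\Omega)\le D^2$.

A *remainder function* is a map $T\mapsto\varepsilon_T\in\{0,\dots,2n\}$ on subsets of $\Omega$ that is weakly decreasing, vanishes at $\Omega$, and depends only on which $A_i$ and $\Gamma_j$ belong to $T$. Given one, define
$$r_T=\sum_{C\notin T}w(C)+\sum_{i:\,A_i\notin T}|U_i\setminus T|+\varepsilon_T,\qquad N=r_\emptyset,$$
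$$\Phi_T(d)=s(d)-s(d-e_T)+r_T,\qquad H(d)=\min_{T\subset\Omega}\Phi_T(d). \tag{2}$$
This definition involves no field.

A *model* of $\varepsilon$ over $K$ consists of distinct conics $A_i$, distinct horizontal lines $\Gamma_j$, and a finite scheme $Z_0$ embedded by both projections, such that $|Z_0:F_T|=\varepsilon_T$ for every set $T$ of these curves.

**Proposition 3.1.** *If $\varepsilon$ has a model over $K$, then $H=H_X$ for a scheme $X$ of length $N$ that is the disjoint union of $Z_0$ and a set of $K$-points.*

*Proof.* Choose $k$ general points on each $A_i$, and let $U_i$ be the set of vertical lines through them. Let $Z$ be the union of $Z_0$ and these $mk$ points. Both projections embed $Z$, we have $|Z|\le D$, and
$$|Z:F_T|=r_T-\sum_{C\notin T}w(C).$$
Add $w(C)$ general points on each $C\in\Omega$ to obtain $X$. Lemma 2.2 gives $H_X\le H$.

Let $T$ attain the minimum in Lemma 2.2. If $T=\Omega$, then $Z:F_T$ is empty. Otherwise the inequality $H_X(d)\le s(d)$ forces $s(d-e_T)\ge D^2$, so (F3) applies to $Z:F_T$. In both cases $H_{Z:F_T}(d-e_T)=|Z:F_T|$. Hence $H_X(d)=\Phi_T(d)\ge H(d)$. ∎

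We next determine the minimizing set in (2) at selected degrees. Put $G_p=U_1\cup\dots\cup U_p$ and $\Gamma_{\le j}=\{\Gamma_1,\dots,\Gamma_j\}$. For $t\in\{0,2,4,\dots,4m\}\cup\{8m\}$ define $E_t\subset\Omega$ by
$$E_{4p}=G_p,\qquad E_{4i-2}=G_{i-1}\cup\{A_i\},\qquad E_{8m}=G_m\cup\{A_1,\dots,A_m\}.$$
For such $t$, and for $z\ge-2n\sigma$, put
$$d(t,z)=(M+pk+z,\ M-t\tau),\qquad\text{where } p=\min(m,\lfloor t/4\rfloor).$$
Every degree in the box around $d(t,z)$ is at least $e_\Omega$.

**Lemma 3.2.**

* (a) *For $0\le j\le n$, we have $H=\Phi_{E_t\cup\Gamma_{\le j}}$ on the box around $d(t,-2j\sigma)$.*
* (b) *For $0\le p\le m$ and $z\ge0$, we have $H=\Phi_{G_p}$ on the box around $d(4p,z)$.*
* (c) *For $1\le i\le m$ and $z\ge0$, we have $H=\min(\Phi_{G_{i-1}},\Phi_{G_{i-1}\cup\{A_i\}})$ on the box around $d(4i-2,z)$.*

*Proof.* Suppose $T$ contains $h$ of the $\Gamma_j$, $c$ of the $A_i$, and $v_i$ elements of $U_i$. Put $v=\sum v_i$. For $C\notin T$ and $(a,b)\ge e_\Omega$, the increment $\Phi_{T\cup\{C\}}-\Phi_T$ at $(a,b)$ equals
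$$\begin{array}{ll}
b-h-c+1-w(C)-[A_i\notin T] & \text{if } C\in U_i,\\
a-v-c+1-w(C)-\theta & \text{if } C=\Gamma_l,\\
a+b-v-h-2c+1-w(C)-(k-v_i)-\theta & \text{if } C=A_i.
\end{array}$$
Here $\theta=\varepsilon_T-\varepsilon_{T\cup\{C\}}\in[0,2n]$, and brackets denote an indicator.

On the box around $d(t,z)$, these increments differ by at most $3(m+n)+2<\sigma$ from the respective main terms
$$(4i-1-t)\tau,\qquad z+(pk-v)+(2l-1)\sigma,\qquad z+(pk-v)+(4i-3-t)\tau+v_i .$$
So an increment has the sign of its main term whenever that term has absolute value at least $\sigma$.

The first main term is a nonzero multiple of $\tau$, and it is negative exactly when $i\le p$. Hence every minimizing set has vertical part $G_p$.

For sets with this vertical part, the other two main terms are $z+(2l-1)\sigma$ and $z+\kappa_i\tau$, where
$$\kappa_i=4i-3-t\quad(i>p),\qquad \kappa_i=4m+4i-3-t\quad(i\le p).$$
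The integer $\kappa_i$ is odd, and it is negative exactly when $A_i\in E_t$.

If $z=-2j\sigma$, then $\sigma-\tau\le z\le0$. All main terms then have absolute value at least $\sigma$. They are negative exactly for $l\le j$ and for $A_i\in E_t$. This proves (a).

If $z\ge0$, the main terms are at least $\sigma$ for every $\Gamma_l$ and for every $A_i\notin E_t$. This proves (b) and (c). ∎

## 4. Recovering incidences from the Hilbert function

In this section $X$ is an arbitrary finite subscheme of $Q$ such that $H_X(a,b)=H(a,b)$ for $0\le a,b<N$. All degrees used below have coordinates at most $M+mk+1$, which is less than $N$.

**Proposition 4.1.** *There are forms over $K$*

- *$g_p$ of degree $(pk,0)$, for $0\le p\le m$,*
- *$\gamma_j$ of degree $(0,j)$, for $0\le j\le n$,*
- *$f_i=g_{i-1}\alpha_i$, where $\alpha_i$ defines a conic, for $1\le i\le m$,*
- *$f_\infty$ of degree $(mk+m,m)$,*

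*with the following properties.*

* (i) *$g_0\mid g_1\mid\dots\mid g_m\mid f_\infty$, $\ \gamma_0\mid\gamma_1\mid\dots\mid\gamma_n$, and $f_i\mid f_\infty$.*
* (ii) *If $(F,E)$ is one of $(g_p,E_{4p})$, $(f_i,E_{4i-2})$, $(f_\infty,E_{8m})$, then $|X:F\gamma_j|=r_{E\cup\Gamma_{\le j}}$ for $0\le j\le n$.*

*Proof.* Since $H(e_\Omega)\le\Phi_\Omega(e_\Omega)=s(e_\Omega)-1$, there is a nonzero form $F_*\in I(X)_{e_\Omega}$. So Lemma 2.1 applies at the degrees in Lemma 3.2(a), and at those in Lemma 3.2(b) with $z\le(m-p)k$.

For each $T=E_t\cup\Gamma_{\le j}$ we obtain a form of degree $e_T$, which we now call $F_T$, with $|X:F_T|=r_T$. By the uniqueness in Lemma 2.1, it does not depend on the degree at which it is obtained. If $F_T$ is obtained at $d$ and $F_{T'}$ at $d'\le d$, then $F_T\mid F_{T'}$. Every $F_T$ divides $F_*$. Put
$$g_p=F_{G_p},\qquad f_i=F_{E_{4i-2}},\qquad f_\infty=F_{E_{8m}},\qquad\gamma_j=F_{\Gamma_{\le j}} .$$
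These forms are defined over $K$. To check their properties we may assume that $K$ is algebraically closed.

*Step 1: first divisibilities.* Comparing the degrees $d(0,-2j\sigma)$ gives $\gamma_{j-1}\mid\gamma_j$. Comparing the degrees $d(4p,(m-p)k)=(M+mk,M-4p\tau)$ gives $g_{p-1}\mid g_p$. We also have
$$d(4i-2,z)\le d(4i-4,z),\qquad d(8m,z)\le d(4m,z). \tag{3}$$
Taking $z=0$ gives $g_m\mid f_\infty$, and $f_i=g_{i-1}\alpha_i$ with $\deg\alpha_i=(1,1)$.

*Step 2: no $F_{E_t}$ has a horizontal component.* Note that $|X|=r_\emptyset$. By the uniqueness of $\gamma_1$, every horizontal line $\lambda$ satisfies $|X:\lambda|\ge r_{\{\Gamma_1\}}$. Hence
$$|X\cap\lambda|\le r_\emptyset-r_{\{\Gamma_1\}}\le M-\sigma+2n\le M-m .$$
Suppose $F_{E_t}=F'\lambda$. Then $|X:F'|\le r_{E_t}+M-m$. On the other hand, for $d=d(t,0)$,
$$s(d-\deg F')\ge s(d-e_{E_t})+M-m+1.$$
Applying (1) to $F'$ gives $H_X(d)<\Phi_{E_t}(d)$, a contradiction.

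It follows that each $\alpha_i$ defines a conic. Also $F_*/f_\infty$ has degree $(0,n)$, so it is coprime to $f_i$. Hence $f_i\mid f_\infty$. This proves (i).

*Step 3: the horizontal factors do not depend on $t$.* Since $d(t,-2j\sigma)\le d(t,0)$, we have $F_{E_t\cup\Gamma_{\le j}}=F_{E_t}\gamma'$ with $\deg\gamma'=(0,j)$. To prove (ii), it suffices to show that $\gamma'=\gamma_j$.

If $E_t=G_p$, then
$$|X\cap\gamma'|\ge|(X:g_p)\cap\gamma'|=r_{G_p}-r_{G_p\cup\Gamma_{\le j}}=r_\emptyset-r_{\Gamma_{\le j}}.$$
So $|X:\gamma'|\le r_{\Gamma_{\le j}}$, and uniqueness gives $\gamma'=\gamma_j$.

For the other values of $t$, apply (3) with $z=-2j\sigma$. Together with the case just treated, this shows that $\gamma_j\mid F_{E_t}\gamma'$. By Step 2, $\gamma'=\gamma_j$. ∎

Put $\mathcal O=\mathcal O(X)$, and regard forms as elements of $\mathcal O$ by means of affine coordinates. For a form $F$, define
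$$J_j(F)=\text{the image of }\operatorname{Ann}_{\mathcal O}(F)\text{ in }\mathcal O/(\gamma_j).$$
If $F\mid F'$, then $J_j(F)\subset J_j(F')$. The dimension of $J_j(F)$ is $|X\cap\gamma_j|-|(X:F)\cap\gamma_j|$. So for the pairs $(F,E)$ of Proposition 4.1(ii),
$$\dim J_j(F)=\varepsilon_\emptyset-\varepsilon_{\Gamma_{\le j}}-\varepsilon_E+\varepsilon_{E\cup\Gamma_{\le j}} . \tag{4}$$
In particular, $J_j(g_p)=0$.

We now specialize $\varepsilon$. A *block system* is a list of subsets $B_1,\dots,B_m$ of $\{1,\dots,n\}$ such that:

- **(B1)** $B_i\not\subset B_{i'}$ for $i<i'$;
- **(B2)** $|B_i\cap B_{i'}|\le2$ for $i\ne i'$;
- **(B3)** every singleton is a block.

Its remainder function is
$$\varepsilon_T=\#\{j:\ \Gamma_j\notin T,\text{ and } j\notin B_i\text{ for all }A_i\in T\}. \tag{5}$$

**Proposition 4.2.** *Let $\varepsilon$ be given by (5). Then the conics defined by $\alpha_1,\dots,\alpha_m$ are distinct. Moreover, there are $K$-points $P_1,\dots,P_n$ of $Q$, no three of which coincide, such that $\alpha_i(P_j)=0$ whenever $j\in B_i$.*

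*Proof.* Formula (4) gives
$$\dim J_j(f_\infty)=j,\qquad\dim J_j(f_i)=|B_i\cap\{1,\dots,j\}|.$$
Let $L_j(F)$ be the kernel of the surjection $J_j(F)\to J_{j-1}(F)$. Then $L_j(f_\infty)$ is a one-dimensional $\mathcal O$-module, so it is supported at a $K$-point. Call this point $P_j$. The submodule $L_j(f_i)\subset L_j(f_\infty)$ is nonzero exactly when $j\in B_i$.

*Incidences.* We have $\alpha_iJ_j(f_i)\subset J_j(g_{i-1})=0$. So if $j\in B_i$, then $\alpha_i$ annihilates $L_j(f_\infty)$. That is, $\alpha_i(P_j)=0$.

*The conics are distinct.* Suppose $\alpha_i=\alpha_{i'}$ with $i<i'$. Then $f_i\mid f_{i'}$, so $L_j(f_i)\subset L_j(f_{i'})$ for all $j$. Thus $B_i\subset B_{i'}$, contradicting (B1).

*No three points coincide.* Let $W=X\cap\gamma_n$. If $B_i=\{j\}$, then $J_n(f_i)$ is a one-dimensional ideal of $\mathcal O(W)$. It maps to zero modulo $\gamma_{j-1}$, and isomorphically onto $L_j(f_\infty)$ modulo $\gamma_j$. In particular, it is killed by the maximal ideal of $P_j$.

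By (B3) we obtain one such ideal for each $j$. They are linearly independent: reduce a relation modulo $\gamma_j$, where $j$ is the least index that occurs in it. Therefore, for every point $P$,
$$\#\{j:P_j=P\}\le\dim\operatorname{Soc}\mathcal O_{W,P}.$$

It remains to bound this socle by $2$. Let $P=P_j$ and $B_i=\{j\}$, and work in the regular local ring $\mathcal O_{Q,P}$. Let $\mathfrak a$ be the ideal of $X:g_{i-1}$, and write $\alpha=\alpha_i$. Since $J_n(g_{i-1})=0$, the ideal of $W$ is $\mathfrak w=\mathfrak a+(\gamma_n)$.

Since $\dim J_n(f_i)=1$, there is $u\in\mathfrak a:\alpha$ with $\mathfrak a:\alpha\subset\mathfrak w+(u)$. Since $\mathcal O_{Q,P}/(\alpha)$ is a discrete valuation ring, there is $u'\in\mathfrak a$ with $\mathfrak a=(u')+\alpha(\mathfrak a:\alpha)$. Thus
$$\mathfrak w=(u',\gamma_n,\alpha u)+\alpha\mathfrak w .$$
By Nakayama's lemma, $\mathfrak w$ is minimally generated by $\mu\le3$ elements. The minimal free resolution of $\mathcal O_{W,P}$ has ranks $1,\mu,\mu-1$. So the socle has dimension $\mu-1\le2$. ∎

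**Lemma 4.3.** *For a block system, the table $(H(a,b))_{0\le a,b<N}$ can be computed in time polynomial in $m+n$.*

*Proof.* Both $N$ and $|\Omega|$ are polynomially bounded, so it suffices to compute a single value $H(d)$.

If $d\le e_\Omega$, then $H(d)=\Phi_\Omega(d)$, because $r_T\ge D^2\ge s(d)$ for $T\ne\Omega$.

Otherwise, put $\chi(a,b)=(a+1)(b+1)$ and $\Psi_T=\chi(d)-\chi(d-e_T)+r_T$. For every $T$, one coordinate of $d-e_T$ is positive. So either $\Psi_T=\Phi_T(d)$, or both numbers are at least $s(d)$. Since $H(d)\le s(d)$, we get
$$H(d)=\min\big(s(d),\min_T\Psi_T\big).$$

Take distinct $C,C'\notin T$, of degrees $(c_1,c_2)$ and $(c_1',c_2')$. The mixed second difference of $-\chi(d-e_T)$ with respect to $C$ and $C'$ is $-(c_1c_2'+c_2c_1')$. That of $r_T$ is at most $2$ for two conics, by (B2). It is at most $1$ for a conic and a line, and it is $0$ for two lines.

Hence $\Psi$ is submodular. An integer-valued submodular function that can be evaluated in polynomial time can be minimized in polynomial time [GLS]. ∎

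## 5. Proof of Theorem A

### From configurations to Hilbert functions

A *configuration* $\mathcal C$ is a finite set $\Pi$ of points together with a family of subsets called lines. Each line has at least two points, and two lines share at most one point.

A *weak realization* over $K$ maps the points to distinct points of $\mathbb P^2(K)$ and the lines to distinct lines, preserving incidence. It is *exact* if it also preserves non-incidence.

Identify $\{1,\dots,n\}$ with $\Pi\sqcup\{o,u_1,u_2,u_3\}$. Take the following blocks, listed in order of weakly decreasing size:

- $L\cup\{o\}$, for each line $L$;
- $\{j,u_\mu,u_\nu\}$, for $j\in\Pi\cup\{o\}$ and $\mu<\nu$;
- all singletons.

This is a block system. Let $H_{\mathcal C}$ be the function defined by (2) and (5).

**Theorem 5.1.**

* (a) *If $\mathcal C$ has an exact realization over $K$, then $H_{\mathcal C}$ is the Hilbert function of $N$ distinct $K$-points of $Q$.*
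* (b) *If a finite subscheme of $Q$ over $K$ has Hilbert function equal to $H_{\mathcal C}$ for $0\le a,b<N$, then $\mathcal C$ has a weak realization over $K$.*

*Proof.* Regard $\mathbb A^2$ as an open subset of both $\mathbb P^2$ and $Q$. The conics through $(\infty,\infty)$ are the closures of the affine lines that are neither horizontal nor vertical. They have no other point outside $\mathbb A^2$.

(a) After a general projective transformation, the points of the realization lie in $\mathbb A^2$ and have distinct $x$-coordinates and distinct $y$-coordinates. Put $P_o=(\infty,\infty)$. The lines of the realization give conics for the blocks $L\cup\{o\}$.

Choose $P_{u_1},P_{u_2},P_{u_3}$ in turn. Take each one off the horizontal and vertical lines through earlier points, and off all conics through three earlier points. For a block $\{j,u_\mu,u_\nu\}$, take the conic through its three points. For a block $\{j\}$, take a general conic through $P_j$.

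Now $P_j\in A_i$ if and only if $j\in B_i$. Let $\Gamma_j$ be the horizontal line through $P_j$, and put $Z_0=\{P_1,\dots,P_n\}$. This is a model of (5), so Proposition 3.1 applies.

(b) Take the points and conics of Proposition 4.2. Suppose that $P_j=P_{j'}$ for distinct $j,j'\in\Pi\cup\{o\}$. Since no three points coincide, this point differs from every $P_{u_\mu}$, and $P_{u_\mu}\ne P_{u_\nu}$ for some $\mu<\nu$. The distinct conics of the blocks $\{j,u_\mu,u_\nu\}$ and $\{j',u_\mu,u_\nu\}$ then share three points. This is impossible.

So the points $P_j$, $j\in\Pi\cup\{o\}$, are distinct. Move $P_o$ to $(\infty,\infty)$. The conics of the blocks $L\cup\{o\}$ become distinct affine lines with the required incidences. Points of $\Pi$ that lie on no line can be placed anywhere else. ∎

For example, if $\mathcal C$ is the Fano plane, then $H_{\mathcal C}$ is a Hilbert function over $K$ exactly when $\operatorname{char}K=2$.

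### From equations to configurations

The next statement is a form of von Staudt's construction. We prove it because we need it in polynomial time and uniformly in the field.

**Proposition 5.2.** *From $\Sigma$ one can compute in polynomial time a configuration $\mathcal C$ with the following properties, for every infinite field $K$. If $\Sigma$ is solvable in $K$, then $\mathcal C$ has an exact realization over $K$. If $\mathcal C$ has a weak realization over $K$, then $\Sigma$ is solvable in $K$.*

*Proof.* *Step 1: making the values distinct.* By introducing unknowns for intermediate results, we may assume that each equation has the form $x=0$, $x=1$, $x+y=z$ or $xy=z$.

Substitute $x=x'-x''-x'''$ for every unknown, and expand. Each equation becomes $\sum_{l=1}^L\pm\mu_l=0$, where the $\mu_l$ are monomials of degree at most two. Introduce one unknown, with its defining product equation, for each distinct quadratic monomial.

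For each equation, introduce further unknowns $v_0,\dots,v_L$. Starting from $v_0$, successively add
$$v_1,\ \pm\mu_1,\ v_2,\ \pm\mu_2,\ \dots,\ v_L,\ \pm\mu_L,\ -v_1,\ -v_2,\ \dots,\ -v_L .$$
Use a new unknown for each partial sum except the last, which is required to equal $v_0$.

We obtain a system $\Sigma'$ that is solvable exactly when $\Sigma$ is. Its equations have two forms:

- $ab=c$, where $a,b,c$ are unknowns and $c\notin\{a,b\}$;
- $a+b=c$, with three different symbols, where $a,c$ are unknowns and $b$ is an unknown or $1$.

Suppose $\Sigma$ has a solution. Treat all the $x''$, $x'''$ and $v_l$ as independent indeterminates, and put $x'=x+x''+x'''$. Every unknown of $\Sigma'$ becomes a nonconstant polynomial.

These polynomials are pairwise distinct. For the monomials this follows from unique factorization, because the $x',x'',x'''$ are pairwise non-proportional polynomials of degree one. A new partial sum involves $v_0$ and at least one other $v_l$. Two partial sums involve the same set of $v_l$ only if they differ by one term $\pm\mu_l\neq0$.

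Since $K$ is infinite, we can specialize the indeterminates. So $\Sigma'$ has a solution whose values are pairwise distinct and different from $0$ and $1$.

*Step 2: the configuration.* Take a *base line* whose points are $\infty$, $0$, $1$ and the unknowns of $\Sigma'$. For each equation add four new *vertices* $q_1,\dots,q_4$ and six new lines, called *sides*. The side $ij$ consists of $q_i$, $q_j$ and the base point in this table.

| side | 12 | 34 | 13 | 24 | 14 | 23 |
|---|---|---|---|---|---|---|
| $a+b=c$ | $\infty$ | $\infty$ | $a$ | $b$ | $0$ | $c$ |
| $ab=c$ | $\infty$ | $0$ | $a$ | $b$ | $1$ | $c$ |

Sides with a common vertex have different base points, so this is a configuration.

Take a weak realization. Put the base line at infinity, so that $\infty,0,1$ are the directions with these slopes. Each unknown becomes a finite slope. Since the points are distinct and the lines are distinct, all vertices are affine, and no three vertices of one equation are collinear. Let $s_{ij}$ be the slope of side $ij$.

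For an addition, sides 12 and 34 are distinct vertical lines. This gives $s_{13}+s_{24}=s_{14}+s_{23}$. For a multiplication, take sides 12 and 34 as the coordinate axes. No vertex is the origin, and we get $s_{13}s_{24}=s_{14}s_{23}$. So the slopes solve $\Sigma'$.

Conversely, take a solution of $\Sigma'$ as in Step 1. Use the vertices
$$(0,0),\ (0,-b),\ (1,a),\ (1,0)\qquad\text{for } a+b=c,$$
$$(0,1),\ (0,b),\ (-1/a,0),\ (-1,0)\qquad\text{for } ab=c.$$
In each case no three vertices are collinear, and the sides have the required slopes. Translate these quadrangles by independent general vectors. Then no vertex of one lies on a side of another, so the realization is exact. ∎

Theorem A follows from Proposition 5.2, Theorem 5.1 and Lemma 4.3. ∎

**Proof of the Corollary.** For part 1, apply Theorem A to the equations $\prod_{p\in\mathcal P}p=0$, $\ t\prod_{p\in\mathcal P}p=1$, and $f(t)=0$.

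For parts 2 and 3, Theorem A gives one reduction. For the other, take an $N\times N$ table $H$. We may assume that its entries lie in $\{1,\dots,N\}$ and that $H(N-1,N-1)=N$.

The table comes from a scheme of length $N$ exactly when there are commuting $N\times N$ matrices $\xi,\eta$ and a vector $v$ such that, for all $a,b<N$, the matrix $E_{ab}$ with columns $\xi^i\eta^jv$ ($i\le a$, $j\le b$) has rank $H(a,b)$. It comes from a set of $K$-points exactly when $\xi$ and $\eta$ can moreover be taken diagonal.

A condition $\operatorname{rank}E=h$ is equivalent to the solvability of $E=YZ$ and $Y'EZ'=I_h$, where $Y$ has $h$ columns. With auxiliary unknowns for the vectors $\xi^i\eta^jv$, this is a system of polynomial size.

Finally, Boolean satisfiability reduces to polynomial solvability over any field, and solvability over $\mathbb R$ is $\exists\mathbb R$-complete. ∎

## 6. Proof of Theorem B

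Let $\pi:\mathcal X\to\operatorname{Hilb}^N(Q_{\mathbb Z})$ be the universal family. The stratum $\operatorname{Hilb}^H$ is the locally closed subscheme representing the following condition: for all $d$ with $(0,0)\le d\le(N,N)$, the cokernel of the evaluation map from forms of degree $d$ to $\pi_*\mathcal O_{\mathcal X}(d)$ is locally free of rank $N-H(d)$.

We use the following elementary fact.

> **(L)** A map of finite free modules over a local ring has free cokernel if and only if every element of the kernel of its reduction lifts to an element of its kernel.

Indeed, write the map as $\mathrm{id}\oplus\varphi$, where $\varphi$ vanishes modulo the maximal ideal. Both conditions say that $\varphi=0$.

For a configuration $\mathcal C$, let $\mathcal R$ be the $\mathbb Z$-scheme of its exact realizations, a locally closed subscheme of a product of planes and dual planes. Lee and Vakil [LV] prove that every singularity type of finite type over $\mathbb Z$ occurs, for some $\mathcal C$, on the subscheme of $\mathcal R$ where four given points are the standard frame. The product of that subscheme with $\mathrm{PGL}_3$ is open in $\mathcal R$.

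Let $\mathcal R'\subset\mathcal R$ be the open subscheme where the points lie in $\mathbb A^2$ and have distinct $x$-coordinates and distinct $y$-coordinates. The map $\mathrm{PGL}_3\times\mathcal R'\to\mathcal R$ is smooth and surjective. So every singularity type occurs on some $\mathcal R'$, and Theorem B follows from the next result.

**Proposition 6.1.** *Let $H=H_{\mathcal C}$. There is a scheme $\mathcal W$ with a smooth surjective morphism $\mathcal W\to\mathcal R'$ and an étale morphism $\mathcal W\to\operatorname{Hilb}^H$ whose image consists of reduced subschemes.*

*Proof.* Let $\mathcal W$ parametrize the data constructed in Theorem 5.1(a) and Proposition 3.1. These are a line or conic of the prescribed degree for each $C\in\Omega$, and $N$ labelled points, among them $P_1,\dots,P_n$. We impose the incidences of that construction as closed conditions. We also impose the following open conditions:

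- the points are distinct, and there are no other incidences;
- $P_1,\dots,P_n$ have distinct $x$-coordinates and distinct $y$-coordinates;
- neither coordinate of $P_o$ is $0$;
- the point set $X$ has Hilbert function $H$.

The last condition is open because $|X:F_T|=r_T$ for all $T$, so that (1) always gives $H_X\le H$.

*Step 1: the map to $\mathcal R'$.* A unique translation in the coordinates $(1/x,1/y)$ moves $P_o$ to $(\infty,\infty)$. The points indexed by $\Pi$, and the conics of the blocks $L\cup\{o\}$, then define a point of $\mathcal R'$.

The remaining data are the position of $P_o$, three points of $Q$, a conic through each $P_j$, and points on smooth curves already chosen. All other curves are uniquely determined by these. So $\mathcal W$ is open in a tower of smooth schemes over $\mathcal R'$. The proof of Theorem 5.1(a), applied over algebraically closed fields, shows that $\mathcal W\to\mathcal R'$ is surjective.

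*Step 2: the map to $\operatorname{Hilb}^H$.* Work over the local ring of a point of $\mathcal W$, with special fibre $X$. Fix $d$, and choose $T$ with $H(d)=\Phi_T(d)$. Then equality holds throughout (1). So $I(X)_d=F_T\cdot I(X:F_T)_{d-e_T}$, and evaluation on $X:F_T$ in degree $d-e_T$ is surjective.

By (L), each element of $I(X:F_T)_{d-e_T}$ lifts to a form vanishing on the corresponding sections. Multiplying by the equations of the curves in $T$, we lift every element of $I(X)_d$ to the ideal of the family. By (L) again, the family defines a morphism $\mathcal W\to\operatorname{Hilb}^H$.

*Step 3: étaleness.* Let $\Lambda$ be an Artin local ring with residue field $\kappa$. Take a point of $\mathcal W(\kappa)$ with point set $X$, and a lift $\tilde X\in\operatorname{Hilb}^H(\Lambda)$. Then $\tilde X$ is a disjoint union of $N$ sections.

By the infinitesimal criterion, it suffices to show that each curve $C\in\Omega$ has a unique lift containing the lifts of the points of $X\cap C$. Uniqueness is clear, because a line is determined by one section and a conic by three. We prove existence.

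*Lines.* Suppose $X$ has $c$ distinct $x$-coordinates. The product of the corresponding linear forms lies in $I(X)_{(c,0)}$. By (L), it lifts to a form vanishing on $\tilde X$. Its roots are simple, so they lift uniquely. Hence points of $X$ on one vertical line lift to sections on one vertical line. The same holds for horizontal lines.

*Conics.* Fix $i$, and put $G=G_{i-1}$ and $b=M-(4i-2)\tau$. Let $Y\subset X$ be the set of points off the lines of $G$, and let $\tilde Y$ be its lift. Note that $X\cap A_i\subset Y$.

Each line of $G$ contains more than $b$ points of $X$. So a form of second degree at most $b$ that vanishes on $\tilde X$ is divisible by the equations of the lifted lines of $G$, and the quotient vanishes on $\tilde Y$. The same holds over $\kappa$. By (L), evaluation on $\tilde Y$ therefore has free cokernel in every degree $\delta'\geq(0,0)$ with $\delta'+e_G\le(N,b)$.

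Put
$$\nu=|X\cap A_i|=2M-(4i-3)\tau+|B_i|,\qquad \delta=(\nu-2-b,\ b).$$
Then $\delta+e_G=d(4i-2,\ \tau+|B_i|-2)$. Lemma 3.2(c) gives
$$H_Y(\delta)=|Y|-1,\qquad H_Y(\delta-(1,1))=|Y|-3 .$$

Choose homogeneous coordinates for the sections. Let $\operatorname{Rel}_{\delta'}\subset\Lambda^{Y}$ be the module of linear relations among the evaluations at $\tilde Y$ in degree $\delta'$. It is the dual of the cokernel of evaluation. So $\operatorname{Rel}_\delta$ and $\operatorname{Rel}_{\delta-(1,1)}$ are free direct summands of $\Lambda^Y$, of ranks $1$ and $3$.

Let $(c_P)$ generate $\operatorname{Rel}_\delta$. Forms of degree $\delta$ cut out the complete linear system of degree $\nu-2$ on $A_i\cong\mathbb P^1$. So the $\nu$ points of $X\cap A_i$ satisfy a relation with all coefficients nonzero. Hence $c_P$ is a unit exactly when $P\in X\cap A_i$.

Consider the map
$$\Lambda[x_0,x_1,y_0,y_1]_{(1,1)}\longrightarrow\operatorname{Rel}_{\delta-(1,1)},\qquad f\longmapsto\big(f(\tilde P)\,c_P\big)_P ,$$
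between free modules of ranks $4$ and $3$. The kernel of its reduction is spanned by the equation of $A_i$. So the map is surjective, and that equation lifts to an element $\tilde\alpha$ of the kernel.

Since $c_P$ is a unit for $P\in X\cap A_i$, the form $\tilde\alpha$ vanishes on the lifts of all these points. This is the required lift of $A_i$. ∎

## 7. Proof of Theorem C, and other ambient spaces

Take $m=n=2$. Choose points $P_1,P_2$ that differ in both coordinates, and let $\Gamma_j$ be the horizontal line through $P_j$. Choose a conic $A_1$ through both points, and a conic $A_2$ through $P_2$ but not through $P_1$.

Let $Z_0$ be the union of $P_1$ and a scheme of length two at $P_2$ that is transverse to $A_1$, to $A_2$ and to both rulings. Over every infinite field, this is a model of the remainder function
$$\varepsilon_T=[A_1\notin T\text{ and }\Gamma_1\notin T]+\max\big(0,\ 2-|T\cap\{A_1,A_2,\Gamma_2\}|\big).$$
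By Proposition 3.1, the associated function $H$ is the Hilbert function of a finite scheme.

Now let $X$ be any finite scheme with $H_X=H$. Formula (4) gives
$$\dim J_2(g_2)=0,\qquad\dim J_2(f_1)=1,\qquad\dim J_2(f_2)=0,\qquad\dim J_2(f_\infty)=2 .$$
In particular $f_1\nmid f_2$, so $\alpha_1\ne\alpha_2$. Comparing degrees in Proposition 4.1, we get
$$f_\infty=g_2\alpha_1\alpha_2=\operatorname{lcm}(g_2,f_1,f_2).$$
If $X$ were reduced, then $\mathcal O(X)$ would be a product of fields, and so
$$\operatorname{Ann}(f_\infty)=\operatorname{Ann}(g_2)+\operatorname{Ann}(f_1)+\operatorname{Ann}(f_2).$$
This would give $2\le0+1+0$, which is false. ∎

**Other multiprojective spaces.** Let $\mathbb V=\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$, with $q\ge2$ and all $n_i\ge1$. For any function $H$ constructed above, put $H'(a_1,\dots,a_q)=H(a_1,a_2)$.

The values of $H'$ at the unit vectors are $2,2,1,\dots,1$. So a subscheme with Hilbert function $H'$ lies in a unique product of two lines and $q-2$ points, and it has Hilbert function $H$ there. The same holds in families. Thus the stratum of $H'$ is a Zariski-locally trivial bundle over a product of Grassmannians, with fibre $\operatorname{Hilb}^H$. Theorems A, B and C therefore hold for each such $\mathbb V$.
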